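# AN ELEMENTARY SOLUTION OF THE NONLINEAR DIRICHLET PROBLEM ON RIEMANNIAN MANIFOLDS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We give a short, self-contained proof of the Harvey–Lawson existence and uniqueness theorem for the Dirichlet problem on manifolds. It covers all riemannian $G$-subequations and all subequations locally affinely jet-equivalent to them. The proof uses only calculus and compactness. In particular it does not use the Theorem on Sums, Alexandrov's theorem, the Jensen–Slodkowski lemma, or any measure theory. The main new point is that a test function for $u(x)+v(y)$ which nearly minimizes a suitable elliptic function of its hessian must have small mixed derivatives. Existence then follows from one gluing lemma, applied to the subequation and to its dual.

## TABLE OF CONTENTS

1. Introduction.
2. Subequations and Duality.
3. Separating the Variables.
4. The Comparison Theorem.
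5. The Dirichlet Problem – Existence and Uniqueness.

## 1. Introduction

In [HL₂] Harvey and Lawson carried their duality theory of fully nonlinear equations [HL₁] from euclidean space to manifolds. A second-order differential inequality is encoded by a closed set $F$ of 2-jets, and its supersolutions are the negatives of the subsolutions of a dual set $\widetilde F$. The purpose of this paper is to give an elementary proof of their main theorem. All terms are defined in Section 2.

**THEOREM 5.1 (Harvey–Lawson).** *Let $F$ be a subequation on a manifold $X$ which is locally affinely jet-equivalent to a euclidean subequation. Assume that $F$ has a monotonicity cone $M$ for which some $\psi\in C^2(X)$ is strictly $M$-subharmonic. Let $\Omega\subset\subset X$ be a domain whose smooth boundary is strictly convex for both $F$ and $\widetilde F$.*

*Then each $\varphi\in C(\partial\Omega)$ has exactly one continuous extension to $\overline\Omega$ which is $F$-harmonic on $\Omega$.*

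The first hypothesis holds for every riemannian $G$-subequation, and for every subequation locally affinely jet-equivalent to one (Example 2.3). Thus the statement contains Theorems 13.1 and 13.1′ of [HL₂].

### Comparison without Measure Theory

The difficult part of the theorem is comparison. After doubling the variables one has a test function for a sum $u(x)+v(y)$. Its hessian has a mixed block, and this block must be removed before the equations for $u$ and $v$ can be used.

In [HL₂] this is done by quoting the Crandall–Ishii Theorem on Sums [CI], [CIL]. That result rests on two measure-theoretic facts. Alexandrov's theorem [A] says that a convex function is twice differentiable almost everywhere. The lemma of Jensen [J], or that of Slodkowski [S], says that certain contact sets have positive measure. The later treatments [HL₃], [HL₄], [CHLP], [PR] streamline the argument, but they keep both facts.

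Here the mixed block is removed directly (Theorem 3.1). Among the test functions near a given one, we choose one which nearly minimizes
$$\lambda_{\max}(H)+\tau\,\mathrm{tr}\,H ,$$
where $H$ is the change in the hessian and $\tau>0$ is small. If its mixed block were not small, the graph of $u(x)+v(y)$ would fall a definite distance below the test function on some small ball. Pushing a Gaussian into this gap would produce a better test function. We never need a point where $u$ or $v$ is twice differentiable.

Comparison then follows in one argument (Theorem 4.1). The intermediate notions of $c$-strictness, weak comparison and strict approximation in [HL₂, §§7–10] are not needed.

### Existence from Duality

We take the upper envelopes $U$ and $V$ of the *continuous* subsolutions for $(F,\varphi)$ and for $(\widetilde F,-\varphi)$. A single gluing lemma gives their boundary values and shows that $-U$ and $-V$ are subsolutions of the opposite problems. Two applications of comparison then give $U=-V$. No semicontinuous regularization and no limit theorem for subharmonic functions is required.

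### Relation to Earlier Work

To our knowledge the proof of Theorem 3.1 is new. Its conclusion is not: it is an approximate form of the Theorem on Sums for quasi-convex functions. The Gaussian is Hopf's barrier for the strong maximum principle [Ho], which Calabi [C] applied to non-smooth functions. The principle that a nearly extremal derivative forces good local behavior is familiar, at first order, from the work of Preiss [P].

The remaining devices are borrowed. Sup-convolution and doubling are standard in viscosity theory [JLS], [CIL]. The perturbation by $\psi$, the treatment of the variable coefficients and the boundary barriers are adapted from [HL₂]. The bump argument is that of Bedford–Taylor [BT] and Ishii [I]. Proving only one viscosity inequality for each of two envelopes, and joining them by comparison, is the scheme used by Bayraktar and Sîrbu [BS] in a stochastic setting. Everything we use is proved below.

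**Outline.** Section 2 contains the definitions. Section 3 removes the mixed block, Section 4 proves comparison, and Section 5 solves the Dirichlet problem.

## 2. Subequations and Duality

The definitions in this section are those of [HL₂], written in coordinates. A chart on the $n$-manifold $X$ identifies each fibre of the 2-jet bundle $J^2(X)$ with
$$\mathbf J^2=\mathbf R\times\mathbf R^n\times\mathrm{Sym}^2(\mathbf R^n),\qquad J^2_xu=(u(x),Du(x),D^2u(x)).$$

**Definition 2.1.** A **euclidean subequation** is a set $\mathbf F\subset\mathbf J^2$ with $\mathbf F=\overline{\mathrm{Int}\,\mathbf F}$ such that
$$\mathbf F+(0,0,P)\subset\mathbf F\quad\text{for all }P\ge0,\tag{P}$$
$$\mathbf F-(s,0,0)\subset\mathbf F\quad\text{for all }s\ge0.\tag{N}$$
We exclude the trivial cases $\mathbf F=\emptyset$ and $\mathbf F=\mathbf J^2$ (see Remark 5.6).

**Definition 2.2.** A set $F\subset J^2(X)$ is **locally affinely jet-equivalent to a euclidean subequation** if $X$ is covered by charts, on each of which $F_x=\Phi_x^{-1}(\mathbf F)$ for a euclidean subequation $\mathbf F$ and maps
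$$\Phi_x(r,p,A)=\bigl(r,\ g(x)p,\ h(x)Ah(x)^t+L_x(p)\bigr)+S(x).\tag{2.1}$$
Here $g(x),h(x)\in\mathrm{GL}_n$, the map $L_x:\mathbf R^n\to\mathrm{Sym}^2(\mathbf R^n)$ is linear, $S(x)\in\mathbf J^2$, and all of these depend smoothly on $x$. We write $\ell_x=\Phi_x-S(x)$ for the linear part.

From now on $F$ denotes such a set. Its fibres are non-empty and satisfy (P) and (N). Since $(x,J)\mapsto(x,\Phi_x(J))$ is a homeomorphism,
$$(\mathrm{Int}\,F)_x=\Phi_x^{-1}(\mathrm{Int}\,\mathbf F)=\mathrm{Int}(F_x).$$

**Example 2.3 (Riemannian $G$-subequations).** Let $X$ be riemannian, with a topological $G$-structure, and let $\mathbf F$ be $G$-invariant. The associated subequation is defined by the condition $(u,e(u),(\mathrm{Hess}\,u)(e,e))\in\mathbf F$, where $e$ is an admissible local frame. If $e=h\,\partial/\partial x$ and $\Gamma$ denotes the Christoffel symbols, this condition reads
$$\bigl(u,\ hDu,\ h(D^2u-\Gamma(Du))h^t\bigr)\in\mathbf F,$$
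which has the form (2.1). Affine jet-equivalences are given in coordinates by maps of the form (2.1), and these are closed under composition. Hence Definition 2.2 also covers every subequation locally affinely jet-equivalent to a riemannian $G$-subequation.

The **dual** of $F$ is $\widetilde F=-(\sim\mathrm{Int}\,F)$, where $\sim$ denotes the complement. A **monotonicity cone** for $F$ is a set $M\subset J^2(X)$ whose fibres are convex cones with vertex $0$ and satisfy $F_x+M_x\subset F_x$. A $C^2$ function $\psi$ is **strictly $M$-subharmonic** if $J^2_x\psi\in\mathrm{Int}\,M$ for all $x$.

**Lemma 2.4.** *The dual $\widetilde F$ also satisfies Definition 2.2, and its dual is $F$. Every monotonicity cone for $F$ is one for $\widetilde F$.*

**Proof.** The set $\widetilde{\mathbf F}=-(\sim\mathrm{Int}\,\mathbf F)$ is the closure of the open set $-(\sim\mathbf F)$. This open set is the interior of $\widetilde{\mathbf F}$, because $\mathbf F=\overline{\mathrm{Int}\,\mathbf F}$. Thus $\widetilde{\mathbf F}$ is non-trivial, it is the closure of its interior, and its dual is $\mathbf F$.

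If a translation maps $\mathbf F$ into itself, then it maps $\mathrm{Int}\,\mathbf F$ into itself, and hence maps $\widetilde{\mathbf F}$ into itself. This gives (P) and (N) for $\widetilde{\mathbf F}$. Applied to $F_x$, the same remark gives the last assertion. Finally,
$$J\in\widetilde F_x\iff\Phi_x(-J)\notin\mathrm{Int}\,\mathbf F\iff\ell_x(J)-S(x)\in\widetilde{\mathbf F}.\tag{2.2}$$
∎

**Definition 2.5.** Let $u$ be upper semicontinuous with values in $[-\infty,\infty)$. A **test function** for $u$ at $x$ is a $C^2$ function $\chi$ with $u\le\chi$ near $x$ and $u(x)=\chi(x)$. Its 2-jet at $x$ is a **test jet**. The function $u$ is **$F$-subharmonic** if all its test jets lie in $F$. It is **$F$-harmonic** if, in addition, $-u$ is $\widetilde F$-subharmonic.

Being $F$-subharmonic is a local property. It is preserved by finite maxima, since a test function for $\max\{u,v\}$ is a test function for $u$ or for $v$. By (P), a $C^2$ function whose jets lie in $F$ is $F$-subharmonic.

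**Definition 2.6.** The smooth boundary $\partial\Omega$ is **strictly $F$-convex** if the following holds for each $x_0\in\partial\Omega$ and each $\lambda\in\mathbf R$. There are a local defining function $\rho$, negative on $\Omega$, a neighborhood $\mathcal N$ of $(x_0,D\rho(x_0),D^2\rho(x_0))$, and a number $t_0>0$ such that
$$(\lambda,tp,tA)\in F_x\qquad\text{for all }(x,p,A)\in\mathcal N\text{ and }t\ge t_0.\tag{2.3}$$

This spells out the condition in [HL₂, §11] that the reduced jet of $\rho$ lie in the asymptotic interior $\overrightarrow{F_\lambda}$.

## 3. Separating the Variables

A function $W:\mathbf R^N\to\mathbf R$ is **quasi-convex** if $W+\frac k2|z|^2$ is convex for some $k\ge0$. Such a function is continuous. If $\chi$ is a test function for $W$ at $z$, then for small $a$
$$\chi(z+a)+\chi(z-a)-2\chi(z)\ \ge\ W(z+a)+W(z-a)-2W(z)\ \ge\ -k|a|^2,$$
and so
$$D^2\chi(z)\ge-kI.\tag{3.1}$$

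For a function $\chi$ of $z=(x,y)\in\mathbf R^n\times\mathbf R^n$ we write
$$D^2\chi(z)=\begin{pmatrix}A&C\\ C^t&B\end{pmatrix}$$
and call $C$ the **mixed block**. Its operator norm is denoted $\|C\|$.

**THEOREM 3.1.** *Let $W(x,y)=u(x)+v(y)$, where $u$ and $v$ are quasi-convex on $\mathbf R^n$. Let $\chi_0$ be a test function for $W$ at $z_0$, and let $\epsilon>0$. Then $W$ has a test function $\chi$ at some point $z$ such that*

(1) $\ |z-z_0|+|D\chi(z)-D\chi_0(z_0)|<\epsilon$,

(2) $\ D^2\chi(z)\le D^2\chi_0(z_0)+\epsilon I$,

(3) $\ \|C\|\le\epsilon$.

**Proof. Step 1 (The choice of $\chi$).** Call a pair $(z,\chi)$ *admissible* if $\chi$ is a test function for $W$ at $z$ and (1) holds. For such a pair put
$$H=D^2\chi(z)-D^2\chi_0(z_0).$$
By (3.1) there is $\kappa>0$ such that $H\ge-\kappa I$ for all admissible pairs. Set $\tau=\epsilon/(2n\kappa)$ and
$$\Lambda(H)=\lambda_{\max}(H)+\tau\,\mathrm{tr}\,H .$$
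The function $\Lambda$ is continuous, subadditive and positively homogeneous. For admissible pairs,
$$\Lambda(H)\ \ge\ \lambda_{\max}(H)-\epsilon\ \ge\ -\kappa-\epsilon.\tag{3.2}$$
So the infimum $\mu$ of $\Lambda(H)$ over all admissible pairs is finite. The pair $(z_0,\chi_0)$ has $\Lambda(H)=0$.

Define positive constants $\alpha$ and $\gamma$ by
$$1+\tau\Bigl(2n-\frac\alpha8\Bigr)=-1,\qquad\gamma=\frac\epsilon4\,\alpha e^{-4\alpha}.$$
Choose an admissible pair $(z,\chi)$ with
$$\Lambda(H)\le0\qquad\text{and}\qquad\Lambda(H)<\mu+\gamma.\tag{3.3}$$
Then (1) holds, and (2) follows from (3.2). We assume $\|C\|>\epsilon$ and derive a contradiction. Translate the coordinates so that $z=0$.

**Step 2 (A mixed block leaves a gap).** The function $f=W-\chi$ is $\le0$ near the origin and vanishes there. Since $W(x,y)+W(0,0)=W(x,0)+W(0,y)$, Taylor's formula for $\chi$ gives
$$\begin{aligned}f(x,y)&=f(x,0)+f(0,y)-\langle x,Cy\rangle+o(|x|^2+|y|^2)\\&\le-\langle x,Cy\rangle+o(|x|^2+|y|^2).\end{aligned}$$
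Choose unit vectors $a,b$ with $\langle a,Cb\rangle=\|C\|$, and put $c=(a,b)$, so that $|c|^2=2$. If $|(x,y)-c|\le\frac14$, then
$$\langle x,Cy\rangle\ \ge\ \bigl(1-\tfrac14-\tfrac14-\tfrac1{16}\bigr)\|C\|\ >\ \tfrac7{16}\,\epsilon .$$
Hence, for all small $s>0$, the rescaled function $f_s(\zeta)=s^{-2}f(s\zeta)$ satisfies
$$f_s(0)=0,\qquad f_s\le0\ \text{ for }|\zeta-c|\le2,\qquad f_s\le-\frac\epsilon4\ \text{ for }|\zeta-c|\le\tfrac14.\tag{3.4}$$

**Step 3 (A gap gives a better test function).** Put
$$\beta(\zeta)=\frac\epsilon4\,e^{-\alpha|\zeta-c|^2},$$
and let $\zeta_s$ be a maximum point of $f_s+\beta$ on the ball $|\zeta-c|\le2$. By (3.4), this function equals $\frac\epsilon4e^{-2\alpha}$ at the origin. It is at most $\frac\epsilon4e^{-4\alpha}$ on the boundary sphere, and at most $0$ where $|\zeta-c|\le\frac14$. Therefore $\nu=\zeta_s-c$ satisfies $\frac14<|\nu|<2$.

We have $-D^2\beta(\zeta_s)=2\alpha\beta(\zeta_s)\,(I-2\alpha\,\nu\nu^t)$. The matrix in parentheses has size $2n\ge2$, so its largest eigenvalue is $1$. Thus
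$$\Lambda(I-2\alpha\,\nu\nu^t)=1+\tau(2n-2\alpha|\nu|^2)\le-1,$$
and consequently
$$\Lambda\bigl(-D^2\beta(\zeta_s)\bigr)\le-2\alpha\beta(\zeta_s)\le-2\gamma.\tag{3.5}$$

Since $\zeta_s$ is an interior maximum point, for a suitable constant $m_s$ the function
$$\chi_s=\chi-s^2\beta(\,\cdot\,/s)+m_s$$
is a test function for $W$ at $z_s=s\zeta_s$. As $s\to0$ we have $z_s\to0$ and $D\chi_s(z_s)\to D\chi(0)$. The inequality (1) is strict, so $(z_s,\chi_s)$ is admissible for small $s$. Its matrix is $H_s=H-D^2\beta(\zeta_s)+o(1)$. By subadditivity, (3.5) and (3.3),
$$\Lambda(H_s)\ \le\ \Lambda(H)-2\gamma+o(1)\ <\ \mu$$
for small $s$. This contradicts the definition of $\mu$. ∎

**Corollary 3.2.** *Let $u,v$ be quasi-convex on $\mathbf R^n$, and suppose that $u(x)+v(y)-\frac k2|x-y|^2$ has a maximum at $z_0$. For each $\delta>0$ there are a point $(x,y)$ within $\delta$ of $z_0$, a test jet $(u(x),p,A)$ for $u$ at $x$, and a test jet $(v(y),q,B)$ for $v$ at $y$ such that*
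$$|p-k(x-y)|+|q+k(x-y)|\le\delta,\tag{3.6}$$
$$\langle Aa,a\rangle+\langle Bb,b\rangle\le k|a-b|^2+\delta(|a|^2+|b|^2)\qquad\text{for all }a,b\in\mathbf R^n.\tag{3.7}$$

**Proof.** Apply Theorem 3.1 with $\chi_0=\frac k2|x-y|^2+\text{const}$ and $\epsilon$ small. Then $\chi(\cdot,y)-v(y)$ and $\chi(x,\cdot)-u(x)$ are test functions for $u$ and $v$, whose hessians are the diagonal blocks $A$ and $B$. Condition (1) gives (3.6). For (3.7), evaluate (2) on the vector $(a,b)$ and note that $2|\langle a,Cb\rangle|\le\epsilon(|a|^2+|b|^2)$ by (3). ∎

## 4. The Comparison Theorem

**THEOREM 4.1.** *Let $F$, $M$ and $\psi$ be as in Theorem 5.1, and let $\Omega\subset\subset X$ be open. Suppose that $u$ and $v$ are upper semicontinuous on $\overline\Omega$, that $u$ is $F$-subharmonic on $\Omega$, and that $v$ is $\widetilde F$-subharmonic on $\Omega$. Then*
$$u+v\le0\ \text{ on }\partial\Omega\qquad\Longrightarrow\qquad u+v\le0\ \text{ on }\overline\Omega.$$

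**Proof. Step 1 (Localization).** Suppose that $u+v\le0$ on $\partial\Omega$ but $u+v>0$ somewhere. For small $t>0$, the maximum $m$ of $u+v+t\psi$ on $\overline\Omega$ is positive and is attained in $\Omega$. Take a chart as in Definition 2.2 centered at such a maximum point, and set
$$\theta=t\psi-|x|^4,\qquad w=u+\theta-m.$$
On a small closed ball $K\subset\Omega$ about the origin,
$$w+v\le-|x|^4,\qquad w(0)+v(0)=0.\tag{4.1}$$

The jet $J^2_0\theta=tJ^2_0\psi$ lies in $\mathrm{Int}\,M$. After shrinking $K$, there is therefore $c>0$ such that $J^2_x\theta+\ell_x^{-1}(E)\in M_x$ whenever $x\in K$ and $E\in\mathbf J^2$ satisfies $|E|<c$.

Let $J$ be a test jet for $w$ at $x\in\mathrm{Int}\,K$. Then $J-J_x^2\theta+(m,0,0)$ is a test jet for $u$, so $J-J^2_x\theta\in F_x$ by (N). Adding the elements of $M_x$ just found gives $\Phi_x(J)+E\in\mathbf F$ for all $|E|<c$. By (P),
$$\Phi_x(J)+E+(0,0,P)\in\mathrm{Int}\,\mathbf F\qquad\text{for all }|E|<c\text{ and }P\ge0.\tag{4.2}$$
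On the other hand, by (2.2), every test jet $J'$ for $v$ at $y\in\mathrm{Int}\,K$ satisfies
$$\Phi_y(-J')\notin\mathrm{Int}\,\mathbf F.\tag{4.3}$$
We shall find jets for which (4.2) and (4.3) are incompatible.

**Step 2 (Doubling).** For $k\ge1$ and $\xi,\eta\in\mathbf R^n$ put
$$w_k(\xi)=\max_{x\in K}\Bigl\{w(x)-\frac k2|x-\xi|^2\Bigr\},\qquad v_k(\eta)=\max_{y\in K}\Bigl\{v(y)-\frac k2|y-\eta|^2\Bigr\}.$$
These functions are finite, since $w(0)$ and $v(0)$ are. They are quasi-convex, since adding $\frac k2|\cdot|^2$ turns each into a supremum of affine functions. The function
$$\Psi_k(\xi,\eta)=w_k(\xi)+v_k(\eta)-\frac k2|\xi-\eta|^2$$
tends to $-\infty$ at infinity, and $\Psi_k(0,0)\ge0$. Hence it has a non-negative maximum.

Apply Corollary 3.2 to $w_k$ and $v_k$, with $\delta\le1/k$ so small that the resulting point $(\xi,\eta)$ satisfies $\Psi_k(\xi,\eta)\ge-1/k$. We obtain test jets $(w_k(\xi),p,A)$ and $(v_k(\eta),q,B)$ satisfying (3.7) and
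$$|p-k(\xi-\eta)|+|q+k(\xi-\eta)|\le1/k.\tag{4.4}$$
Let $x,y\in K$ realize the maxima defining $w_k(\xi)$ and $v_k(\eta)$. All of these objects depend on $k$. Set
$$d_k=k\bigl(|x-\xi|^2+|\xi-\eta|^2+|\eta-y|^2\bigr).$$
The inequality $\Psi_k(\xi,\eta)\ge-1/k$ says that
$$0\ \le\ \tfrac12d_k\ \le\ w(x)+v(y)+1/k.\tag{4.5}$$

The right side is bounded above, and $k|x-y|^2\le3d_k$. So $x-y\to0$ as $k\to\infty$. By (4.5) and upper semicontinuity, any limit point $\bar x$ of the points $x$ satisfies $w(\bar x)+v(\bar x)\ge0$, and then $\bar x=0$ by (4.1). Thus $x,y\to0$ and $\limsup\,(w(x)+v(y))\le0$. Now (4.5) gives $d_k\to0$ and $w(x)+v(y)\to0$. Together with (4.4), this yields
$$w(x)+v(y)\to0,\qquad p+q\to0,\qquad k|x-y|^2\to0,\qquad|p|\,|x-y|\to0.\tag{4.6}$$

For large $k$ the points $x$ and $y$ are interior to $K$. For all $x'\in K$ we have
$$w(x')\le w_k(x'-x+\xi)+\frac k2|x-\xi|^2,$$
with equality at $x'=x$. So a test function for $w_k$ at $\xi$, translated and raised by a constant, is a test function for $w$ at $x$. The same holds for $v$. Therefore
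$$J=(w(x),p,A)\qquad\text{and}\qquad J'=(v(y),q,B)$$
are test jets for $w$ at $x$ and for $v$ at $y$.

**Step 3 (The contradiction).** By (2.1),
$$\begin{aligned}\Phi_x(J)-\Phi_y(-J')={}&\bigl(w(x)+v(y),\ \ g(x)p+g(y)q,\ \ L_x(p)+L_y(q)\bigr)+S(x)-S(y)\\&+\bigl(0,\ 0,\ h(x)Ah(x)^t+h(y)Bh(y)^t\bigr).\end{aligned}$$
The first line on the right tends to $0$ by (4.6). Indeed, $g$ is Lipschitz on $K$ and
$$g(x)p+g(y)q=(g(x)-g(y))p+g(y)(p+q),$$
and $L$ is treated in the same way.

For the second line, take $a=h(x)^t\nu$ and $b=h(y)^t\nu$ in (3.7), with $\nu\in\mathbf R^n$ arbitrary. Since $h$ is Lipschitz on $K$, this gives
$$h(x)Ah(x)^t+h(y)Bh(y)^t=\sigma_kI-P_k,$$
where $P_k\ge0$ and $\sigma_k=O(k|x-y|^2+1/k)\to0$. Consequently
$$\Phi_y(-J')=\Phi_x(J)+E_k+(0,0,P_k)\qquad\text{with }E_k\to0.$$
For large $k$ this contradicts (4.2) and (4.3). ∎

## 5. The Dirichlet Problem – Existence and Uniqueness

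**THEOREM 5.1.** *Let $F$ be as in Definition 2.2. Assume that $F$ has a monotonicity cone $M$ for which some $\psi\in C^2(X)$ is strictly $M$-subharmonic. Let $\Omega\subset\subset X$ be a domain whose smooth boundary is strictly convex for both $F$ and $\widetilde F$.*

*Then each $\varphi\in C(\partial\Omega)$ has exactly one continuous extension to $\overline\Omega$ which is $F$-harmonic on $\Omega$.*

Fix $\varphi$ and consider the two families
$$\mathcal F=\{u\in C(\overline\Omega):\ u\text{ is }F\text{-subharmonic on }\Omega,\ \ u\le\varphi\text{ on }\partial\Omega\},$$
$$\widetilde{\mathcal F}=\{v\in C(\overline\Omega):\ v\text{ is }\widetilde F\text{-subharmonic on }\Omega,\ \ v\le-\varphi\text{ on }\partial\Omega\}.$$
Let $U$ and $V$ be their pointwise suprema. By Lemma 2.4 the hypotheses are symmetric in $F$ and $\widetilde F$. Hence each statement proved below for $(F,\varphi,U)$ also holds for $(\widetilde F,-\varphi,V)$.

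**Lemma 5.2.** *Both families are non-empty. The functions $U$ and $V$ are bounded and lower semicontinuous, and $U+V\le0$.*

**Proof.** Near any point of $\overline\Omega$ the set $F$ has a continuous section $T(x)=\Phi_x^{-1}(J_0)$, where $J_0\in\mathbf F$. On a compact neighborhood of the point, $J^2\psi-T/t$ lies in $M$ for all large $t$. Hence
$$tJ^2\psi=T+t\,(J^2\psi-T/t)\in F$$
there. By compactness, one $t$ works on all of $\overline\Omega$. By (N), $t\psi-N\in\mathcal F$ for a large constant $N$. Likewise $\widetilde{\mathcal F}\ne\emptyset$.

Thus $U$ and $V$ are bounded below, and they are lower semicontinuous as suprema of continuous functions. Theorem 4.1 gives $u+v\le0$ for all $u\in\mathcal F$ and $v\in\widetilde{\mathcal F}$. So $U+V\le0$, and both functions are also bounded above. ∎

**Lemma 5.3 (Gluing).** *Let $K$ be a closed coordinate ball, and let $\chi$ be a $C^2$ function near $K$ such that*
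$$J^2\chi\in F\ \text{ on }K\cap\Omega,\qquad\chi\le\varphi\ \text{ on }K\cap\partial\Omega,\qquad\chi<U\ \text{ on }\partial K\cap\overline\Omega.$$
*Then $\chi\le U$ on $K\cap\overline\Omega$.*

**Proof.** At each point of the compact set $\partial K\cap\overline\Omega$, some member of $\mathcal F$ exceeds $\chi$, and by continuity it does so nearby. Taking a finite maximum, we find $u\in\mathcal F$ with $u>\chi$ on $\partial K\cap\overline\Omega$. Define $u'=\max\{u,\chi\}$ on $K\cap\overline\Omega$, and $u'=u$ elsewhere. Then $u'=u$ near $\partial K$, so $u'\in\mathcal F$. Hence $\chi\le u'\le U$ on $K\cap\overline\Omega$. ∎

**Proposition 5.4.**

(a) *$U=\varphi$ on $\partial\Omega$.*

(b) *$-U$ is $\widetilde F$-subharmonic on $\Omega$.*

**Proof.** (a) Clearly $U\le\varphi$ on $\partial\Omega$. Fix $x_0\in\partial\Omega$ and $\lambda<\varphi(x_0)$. Take $\rho$, $\mathcal N$ and $t_0$ from Definition 2.6, in coordinates centered at $x_0$. The function $\sigma=\rho-|x|^4$ has the same 2-jet as $\rho$ at $x_0$. So we can choose a closed ball $K$ about $x_0$ such that $(x,D\sigma(x),D^2\sigma(x))\in\mathcal N$ on $K$ and $\lambda<\varphi$ on $K\cap\partial\Omega$.

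Put $\chi=\lambda+t\sigma$ with $t\ge t_0$. On $K\cap\overline\Omega$ we have $\chi\le\lambda-t|x|^4$, and so $J^2\chi\in F$ there by (2.3) and (N). Also $\chi\le\varphi$ on $K\cap\partial\Omega$. Since $U$ is bounded below, $\chi<U$ on $\partial K\cap\overline\Omega$ when $t$ is large. Lemma 5.3 gives $U(x_0)\ge\chi(x_0)=\lambda$. Now let $\lambda$ increase to $\varphi(x_0)$.

(b) Suppose not. Then there are $x_0\in\Omega$ and a $C^2$ function $\chi_0$ with
$$\chi_0\le U\ \text{ near }x_0,\qquad\chi_0(x_0)=U(x_0),\qquad J^2_{x_0}\chi_0\in\mathrm{Int}\,F.$$
In coordinates centered at $x_0$, let $K=\{|x|\le R\}$ and
$$\chi=\chi_0-|x|^4+\tfrac12R^4.$$
For small $R$ we have $K\subset\Omega$, $J^2\chi\in F$ on $K$, and $\chi<U$ on $\partial K$. But $\chi(x_0)>U(x_0)$, contrary to Lemma 5.3. ∎

**Proof of Theorem 5.1.** The functions $-U$ and $-V$ are upper semicontinuous on $\overline\Omega$. By Proposition 5.4 and its dual, $-V$ is $F$-subharmonic, $-U$ is $\widetilde F$-subharmonic, and their sum vanishes on $\partial\Omega$. Theorem 4.1 gives $-V-U\le0$. Together with Lemma 5.2, this shows that
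$$U=-V.$$
Thus $U$ is both lower and upper semicontinuous on $\overline\Omega$. It equals $\varphi$ on $\partial\Omega$. It is $F$-harmonic on $\Omega$, since $U=-V$ is $F$-subharmonic and $-U$ is $\widetilde F$-subharmonic.

If $u_1$ and $u_2$ are two solutions, then Theorem 4.1 applied to the pairs $(u_1,-u_2)$ and $(u_2,-u_1)$ gives $u_1=u_2$. ∎

**Remark 5.5 (The Perron function).** In [HL₂] the solution is described as the supremum of all *upper semicontinuous* $F$-subharmonic functions which are $\le\varphi$ on $\partial\Omega$. This supremum is $U$. Indeed, $U$ belongs to that family, and it dominates every member by Theorem 4.1.

**Remark 5.6 (The hypotheses).** A standing assumption in [HL₂, §13] is that $F$ and $\widetilde F$ each admit a strict subsolution on $\overline\Omega$ which is bounded below. Lemma 5.2 makes this assumption unnecessary.

Nothing is lost by excluding trivial models in Definition 2.1. If the model is trivial at one point of the connected set $\overline\Omega$, then $F$ or $\widetilde F$ is empty over all of $\overline\Omega$. This is incompatible with boundary convexity when $\partial\Omega\neq\emptyset$, and with the standing assumption just mentioned when $\partial\Omega=\emptyset$.

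Finally, the proof never uses the convexity of $M$. It requires only that $g$, $h$ and $L$ in (2.1) be locally Lipschitz and that $S$ be continuous.
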